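# Excitation of bound states in the continuum beyond the cube-root law

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a periodic structure with a second order nonlinearity, a bound state in the continuum (BIC) can be excited by a plane wave of half its frequency. A formal expansion of Yuan and Lu predicts that the BIC amplitude exceeds the incident amplitude $A$ by a factor of order $(A\gamma_1)^{-1/3}$, where $\gamma_1$ is the size of the nonlinear coefficient. In this paper, we prove this law and show that it can be surpassed. Suppose the BIC first radiates through its $p$-th harmonic, and the incident frequency may be slightly detuned. The largest factor is then asymptotic to an explicit constant times $(A\gamma_1)^{-(2p-3)/(2p-1)}$. This holds for every truncated model with at least $2p$ waves. Under a geometric condition and a nonresonance condition, it also holds for the lossless quasilinear wave equation without truncation. For each $p\ge2$, we construct a periodically poled slab satisfying all the conditions. Thus, exact solutions attain the exponents $3/5,\,5/7,\,7/9,\dots$, which approach $1$.

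## 1. Introduction

Bound states in the continuum (BICs) go back to von Neumann and Wigner [20]. On a periodic layer, a BIC is a Bloch mode that decays away from the layer, although the surrounding medium carries plane waves of the same frequency and Bloch wavenumber [6, 15]. A linear structure does not couple these waves to the BIC, so nonlinear mechanisms are of interest. With the Kerr effect, there is a resonant response near a BIC [7], and a BIC can be excited by symmetry breaking [9]. A BIC near the incident frequency can also enhance second harmonic generation [19].

Yuan and Lu [23] proposed to use a second order nonlinearity and an incident wave at half the BIC frequency. By a formal expansion of a four-wave model, supported by computations, they found that the BIC has amplitude $C_0A/\delta$. Here $A$ is the incident amplitude, $\gamma_1$ is the size of the nonlinear coefficient, $\delta=(A\gamma_1)^{1/3}$, and $C_0$ is explicit. The existence theories known to us do not cover this problem. They treat two-wave models with invertible linear parts [5, 12], a single frequency with a Kerr nonlinearity [2], or all harmonics in the presence of damping [16].

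In this paper, we prove the formula of [23] and improve its exponent. The amplitude is limited by a nonlinear frequency shift and by the radiation of higher harmonics. A small detuning compensates for the shift, and the radiation can be postponed to the harmonic of frequency $2p\omega$. The largest amplitude is then of order
$$
A\,(A\gamma_1)^{-\frac{2p-3}{2p-1}},
$$
and we determine its leading constant. The case $p=2$ has the exponent $1/3$ of [23]. We show that every $p$ occurs for exact solutions of the wave equation, with all harmonics retained. The exponents tend to $1$, the value at which the nonlinear polarization would be comparable to the linear one. For truncated models, we also show that any nonresonant simple BIC admits a nonlinear coefficient giving an exponent of at least $3/5$.

Several known ideas are used. The radiation coefficient is a nonlinear Fermi golden rule constant, as in [21] and, at higher orders, [4]. We suppress radiation by periodic poling [3] and a selection rule; related rules appear in [1, 13, 14]. Nonradiating second harmonic waves are studied in [8], and BICs produced by zone folding in [22]. Our high frequency estimate uses a multiplier of Morawetz type [18]. It follows the principle that a polynomial resolvent bound yields a nontrapping bound away from the trapped rays [11]; see [10] for cylindrical ends. Polynomial bounds for most frequencies were obtained for bounded scatterers in [17]. We prove the versions of these estimates that we need.

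Section 2 gives the equations and assumptions. The amplitude laws are derived in section 3 from a solvability result, which is proved by an iterative method in section 4. Structures with large exponents are constructed in section 5, and section 6 contains concluding remarks.

## 2. Problem formulation

Let the dielectric function $\epsilon(x,y)$ and the nonlinear coefficient $\gamma_1F(x,y)$ be real, bounded and $L$-periodic in $y$. We assume $\inf\epsilon>0$ and $\max|F|=1$, with $\epsilon=\epsilon_0$ and $F=0$ for $|x|\ge D$. In the $E$ polarization, the electric field satisfies
$$
\Delta E-c^{-2}\partial_t^2\left(\epsilon E+\gamma_1FE^2\right)=0. \tag{2.1}
$$
Let $\Omega=(-D,D)\times(-L/2,L/2)$, and let $(\cdot,\cdot)$ be the inner product of $L^2(\Omega)$. Suppose the linear structure has a BIC $u_*$ with $(u_*,u_*)=1$, frequency $ck_*$, and Bloch wavenumber $\beta_*$, where $|\beta_*|<k_*\sqrt{\epsilon_0}$. The incident wave in $x<-D$ is $\operatorname{Re}(Ae^{i(\alpha x+\beta y-\omega t)})$, where $A,\alpha>0$ and
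$$
\beta=\beta_*/2,\qquad k=\omega/c=k_0+\sigma,\qquad k_0=k_*/2,\qquad \alpha^2+\beta^2=k^2\epsilon_0 .
$$
The detuning $\sigma$ is zero in [23].

We put $\theta=\omega t$, $\partial=\partial_\theta$, $\mu=A\gamma_1/2=\delta^3/2$, and
$$
U=\gamma_1E=\sum_{n\ne0}w_n(x,y)e^{-in\theta},\qquad w_{-n}=\bar w_n .
$$
Each $w_n$ has Bloch wavenumber $n\beta$. A subscript $n$ on a function of $\theta$ denotes its $n$-th harmonic. Equation (2.1) becomes
$$
\mathcal L_nw_n:=(\Delta+n^2k^2\epsilon)w_n=-n^2k^2F\,(U^2)_n,\qquad n\ge1. \tag{2.2}
$$
All harmonics are outgoing, apart from the incident part $\mu e^{i(\alpha x+\beta y)}$ of $w_1$. The *$N$-wave model* keeps the equations with $n\le N$ and sets $w_n=0$ for $n>N$. Thus $N=4$ is the four-wave model of [23], and $N=\infty$ is (2.1) itself. The amplitude of the BIC in $E$ is
$$
B=2\zeta/\gamma_1=A\zeta/\mu,\qquad\text{where }\zeta=(w_2,u_*).
$$

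Let $G=2\pi/L$, $\beta^{(n)}_m=n\beta+mG$, and $\alpha^{(n)}_m=[n^2k^2\epsilon_0-(\beta_m^{(n)})^2]^{1/2}$, with nonnegative real and imaginary parts. The diffraction order $m$ is *open* if $\alpha_m^{(n)}>0$. Write $v(\pm D,y)=\sum_m v_m^\pm e^{i\beta_m^{(n)}y}$. An outgoing solution of $\mathcal L_nv=g$ is a quasi-periodic $v\in H^1(\Omega)$ such that, for all such test functions $\varphi$,
$$
Q_n(v,\varphi):=(\nabla v,\nabla\varphi)-n^2k^2(\epsilon v,\varphi)-iL\sum_{m,\pm}\alpha_m^{(n)}v_m^\pm\overline{\varphi_m^\pm}=-(g,\varphi).
$$
The Fredholm alternative holds for this problem [6]. Its outgoing flux is
$$
J_n(v):=L\sum_{\text{open }m,\ \pm}\alpha_m^{(n)}|v_m^\pm|^2=\operatorname{Im}(g,v). \tag{2.3}
$$
For $n\ne2$, we denote the solution by $v=R_ng$ when it is unique. The Hermitian part $Q_n^H$ of $Q_n$ is obtained by deleting the open orders.

We fix an integer $p\ge2$ and make three assumptions.

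**(A1)** At $k=k_0$, the outgoing solutions of $\mathcal L_nv=0$ are the multiples of $u_*$ for $n=2$, and zero for all other $n\le N$. Moreover, $\alpha_m^{(n)}\ne0$ for all $m$ and all $n\le2p$.

**(A2)** If $p\ge3$, then
$$
\epsilon(x,y+L/2)=\epsilon(x,y),\qquad F(x,y+L/2)=-F(x,y),
$$
the Fourier series of $u_*$ in $y$ contains only odd orders $m$, and
$$
|j\beta_*+mG|>jk_*\sqrt{\epsilon_0}\qquad\text{for odd }m\text{ and }1\le j<p .
$$

**(A3)** Either $2p\le N<\infty$, or $N=\infty$ and the following two conditions hold.

- (a) There are $-D<x_0<x_1<x_2<x_3<D$ such that $F$ is Lipschitz and supported in $x_1\le x\le x_2$. For $x\ge x_0$, $\epsilon$ is Lipschitz and $\partial_x\epsilon\ge0$. For $x_0<x<x_3$, $\partial_x\epsilon$ has a positive lower bound.
- (b) For some $\tau_0\ge0$, $\|R_n(k_0)\|_{L^2\to L^2}\le Cn^{\tau_0}$ for all $n\ne2$.

For $p=2$ and finite $N$, these are the assumptions of [23], except that Rayleigh anomalies are excluded. Under (A2), the BIC is a guided mode of the $L/2$-periodic linear structure, folded above the lightline by the period $L$ of the poling. Condition (A3a) places the nonlinear material where rays are bent outward, and does not restrict $\epsilon$ in $x<x_0$. Condition (A3b) is a quantitative version of (A1). Below, $C$ and $c'$ denote positive constants independent of $n$, $k$, $\zeta$ and $\mu$.

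## 3. Perturbation theory

Since $\mathcal L_2$ is singular at $k_0$, we prescribe $\zeta$ and introduce an unknown $\lambda\in\mathbb C$:
$$
\mathcal L_2v=g+\lambda u_*\ \text{ in }\Omega,\qquad v\text{ outgoing},\qquad (v,u_*)=\zeta. \tag{3.1}
$$
At $k_0$, the open orders of $u_*$ vanish, so $Q_2(\varphi,u_*)=\overline{Q_2(u_*,\varphi)}=0$ for all $\varphi$. Hence (3.1) is uniquely solvable, with $\lambda=-(g,u_*)$. By (A1), it remains uniquely solvable near $k_0$ and depends smoothly on $k$. We write its solution as
$$
v=\zeta\phi_k+R_2g,\qquad \lambda=\zeta\lambda_k-\ell_k(g),
$$
where $\phi_{k_0}=u_*$, $\lambda_{k_0}=0$ and $\ell_{k_0}(g)=(g,u_*)$. Differentiating $Q_2(\phi_k,u_*)=-\lambda_k$ at $k_0$ gives
$$
\lambda_k=\nu\sigma+O(\sigma^2),\qquad \nu=8k_0\int_{\mathbb R\times(-L/2,L/2)}\epsilon|u_*|^2>0 .
$$
The contribution from $|x|>D$ comes from the derivatives of $\alpha_m^{(2)}$.

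Let $u_{10}$ be the linear solution for an incident wave of unit amplitude. Let $\mathcal R$ act as $R_n$ on the harmonics $1\le n\le N$ of a real function and discard the others. The $N$-wave model is equivalent to
$$
U=U_{\rm lin}+\mathcal R\left[k^2\partial^2(FU^2)\right],\qquad U_{\rm lin}=2\operatorname{Re}\left(\mu u_{10}e^{-i\theta}+\zeta\phi_ke^{-2i\theta}\right), \tag{3.2}
$$
together with the scalar equation
$$
\lambda:=\zeta\lambda_k+4k^2\ell_k\left(F(U^2)_2\right)=0. \tag{3.3}
$$
The next two results are proved in section 4.

**Lemma 3.1.** *There are an integer $\tau\ge0$ and a set $\mathcal K\ni k_0$ such that*
$$
\|R_n(k)\|_{L^2\to H^1}\le Cn^\tau\qquad(k\in\mathcal K,\ n\le N),
$$
*and $[k_0-t,k_0+t]\setminus\mathcal K$ has measure $O(t^2)$ as $t\to0$. For finite $N$, $\mathcal K$ is a neighborhood of $k_0$.*

Let $K=\Omega$ for finite $N$, and $K=\Omega\cap\{x_1<x<x_2\}$ for $N=\infty$. We set $s=p(\tau+2)+6$ and
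$$
\|U\|_j^2=\sum_{n\ge1}n^{2j}\left(\|\nabla w_n\|^2_{L^2(K)}+n^2\|w_n\|_{L^2(K)}^2\right),\qquad |U|_*=\sum_{n\ge1}n\|w_n\|_{W^{1,\infty}(K)} .
$$
Our working norm is $\|U\|_X=\|U\|_s+|U|_*$, with the second term omitted for finite $N$. We also put $r=|\zeta|$ and $\eta=r+\mu$.

**Proposition 3.2.** *There are $\rho_0,\rho_1>0$ such that, for $k\in\mathcal K$ and $r,\mu,|\sigma|\le\rho_1$, equation (3.2) has exactly one solution with $\|U\|_X\le\rho_0$. It is Lipschitz in $\zeta$ for the norm $\|\cdot\|_0$. If $U^e$ and $U^o$ are the sums of its even and odd harmonics, and $U^0$ is the solution for $\mu=0$, then*
$$
\|U\|_X\le C\eta,\qquad \|U^o\|_{s-3}\le C\mu,\qquad \|U^e-U^0\|_0\le C\mu^2 . \tag{3.4}
$$

We call a solution of the $N$-wave model *small* if $k\in\mathcal K$, $|\sigma|\le\rho_1$, $r\le\rho_1$ and $\|U\|_X\le\rho_0$. The fixed constant $\rho_1$ may be decreased below. Small solutions correspond to the zeros of the continuous function $\zeta\mapsto\lambda$. For a given $A$, let $B_{\max}$ be the supremum of $|B|$ over all small solutions and their frequencies.

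At $k=k_0$, we define the harmonics generated by the BIC,
$$
W_1=u_*,\qquad W_j=-j^2k_*^2R_{2j}\Big(F\sum_{l=1}^{j-1}W_lW_{j-l}\Big),\quad 2\le j\le p, \tag{3.5}
$$
and the constants
$$
b=k_*^2\int_\Omega Fu_{10}^2\bar u_*,\qquad \kappa=2k_*^2\int_\Omega F\bar u_*^2W_2,\qquad \Gamma_j=\frac{J_{2j}(W_j)}{j}. \tag{3.6}
$$
Testing the equation for $W_2$ with $W_2$ gives $\kappa=\frac12\overline{Q_4(W_2,W_2)}$. In particular, $\operatorname{Im}\kappa=\Gamma_2$.

**Theorem 3.3.** *Assume (A1)–(A3), $b\neq0$ and $\kappa\ne0$. The following statements hold as $\mu=A\gamma_1/2\to0$.*

*(i) For $k=k_0$, a small solution exists, and every small solution satisfies*
$$
B=\frac A\delta\left(C_0+O(\delta^2)\right),\qquad |C_0|^2C_0=-\frac{2b}{\kappa}.
$$

*(ii) If $\Gamma_p>0$, then*
$$
B_{\max}=(1+o(1))\left(\frac{|b|}{\Gamma_p}\right)^{\frac1{2p-1}}A\,\mu^{-\frac{2p-3}{2p-1}} .
$$

*(iii) If $\Gamma_p=0$, then $B_{\max}\ge c'A\,\mu^{-\frac{2p-1}{2p+1}}$.*

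*The lower bounds in (ii) and (iii) are realized by solutions with $\sigma=O(\gamma_1^2|B|^2)$. All small solutions satisfy*
$$
E=\operatorname{Re}\left(Bu_*e^{-2i\omega t}\right)+O\left(A+|\sigma B|+\gamma_1|B|^2\right)
$$
*in $H^1(\Omega)$, uniformly in $t$.*

The function $\psi$ of [23] is $W_2/2$, so the constant $C_0$ in (i) is the one found there. The theorem rests on the following expansion.

**Lemma 3.4.** *In the range of Proposition 3.2,*
$$
\lambda=\zeta\Lambda(k,r)+\mu^2\left(b+O(\eta+|\sigma|)\right),\qquad \Lambda=\nu\sigma+\kappa r^2+O(\sigma^2+r^4). \tag{3.7}
$$
*Moreover, $\operatorname{Im}\Lambda\ge0$, and*
$$
\operatorname{Im}\Lambda\ge r^{2p-2}\left(\Gamma_p-C(r^2+|\sigma|)\right), \tag{3.8}
$$
$$
\operatorname{Im}\Lambda=r^{2p-2}\left(\Gamma_p+O(r^2)\right)\quad\text{if }\sigma=O(r^2). \tag{3.9}
$$

*Proof.* Lemma 3.1 and the embedding $H^1\subset L^4$ give
$$
\|w_n-(U_{\rm lin})_n\|_{H^1(\Omega)}\le Cn^{\tau+2}\sum_{l}\|w_l\|_{H^1(K)}\|w_{n-l}\|_{H^1(K)}. \tag{3.10}
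$$
For odd $n$, each product contains one odd harmonic. By (3.4), the left sides for odd $n$ have sum $O(\mu\eta)$. Therefore, in $L^2(K)$,
$$
(U^2)_2-((U^0)^2)_2=((U^o)^2)_2+\left((U^e-U^0)(U^e+U^0)\right)_2=\mu^2u_{10}^2+O(\mu^2\eta).
$$
For $\mu=0$, translation in $\theta$ and uniqueness show that $\lambda=\zeta\Lambda(k,r)$. This proves the first formula in (3.7).

Now let $\mu=0$ and $\zeta=r>0$, so that only even harmonics occur. For $1\le I\le p+1$, we claim that
$$
\sum_{j\ge1}j^{\,s-1-(I-1)(\tau+2)}\,r^{-\min(j,I)}\,\|w_{2j}\|_{H^1}\le C, \tag{3.11}
$$
with the norm taken on $K$ for $I=1$ and on $\Omega$ otherwise. The case $I=1$ follows from (3.4). For nonzero integers $l$ and $j-l$, we have $j\le2|l||j-l|$ and
$$
\min(j,I+1)\le\min(|l|,I)+\min(|j-l|,I).
$$
Inserting these inequalities in (3.10) proves (3.11) by induction.

It follows that, for $j\le p$, the terms $w_{2l}w_{2j-2l}$ with $l<0$ or $l>j$ contribute $O(r^{j+2})$ to $(U^2)_{2j}$. The operators $R_{2j}$ with $j\le p$ are smooth in $k$ by (A1). Induction on $j$ thus gives
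$$
w_{2j}=r^j\left(W_j+O(r^2+|\sigma|)\right),\qquad 1\le j\le p. \tag{3.12}
$$
In addition, $(U^2)_2=2\bar w_2w_4+O(r^5)$. Substitution in (3.3) gives the second formula in (3.7).

Next we apply (2.3) to each harmonic, divide by $n$, and sum. The nonlinear terms add up to a multiple of $\int_\Omega F\int_0^{2\pi}U^2\partial U\,d\theta=0$. Only the source $\lambda u_*$ remains, and so
$$
r^2\operatorname{Im}\Lambda=\sum_{j\ge1}\frac1jJ_{2j}(w_{2j}). \tag{3.13}
$$
All terms are nonnegative. The term $j=p$ is $r^{2p}(\Gamma_p+O(r^2+|\sigma|))$ by (3.12). Since $J_n(v)\le Cn\|v\|_{H^1}^2$, the terms $j>p$ have sum $O(r^{2p+2})$ by (3.11).

It remains to consider $j<p$. If $p=2$, the term $j=1$ is $O(r^2(r^2+|\sigma|)^2)$, because $u_*$ has no open orders. If $p\ge3$, the map
$$
U(x,y,\theta)\mapsto-U(x,y+L/2,\theta+\beta L/2)
$$
preserves (3.2) with $\mu=0$, and also the norm $\|\cdot\|_X$. By uniqueness it fixes $U$, which means that every $w_{2j}$ contains only odd orders. For $j<p$ and $k$ near $k_0$, none of these orders is open, by (A2). The corresponding terms of (3.13) therefore vanish exactly. This proves (3.8) and (3.9). ∎

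*Proof of Theorem 3.3.* Summing (3.10) gives the approximation of $E$. Summing it with the weight $n^2$ shows that $E$ is twice continuously differentiable in $t$ with values in $H^1$. Thus, for $N=\infty$, a small solution does solve (2.1).

For $\sigma=0$ and small $\rho_1$, (3.7) shows that every zero of $\lambda$ has $r$ of order $\mu^{2/3}$. Consequently,
$$
|\zeta|^2\zeta=-(b/\kappa)\mu^2\left(1+O(\mu^{2/3})\right).
$$
On the circle $|\zeta|=T\mu^{2/3}$, with $T$ large and fixed, the term $\zeta\Lambda$ dominates in (3.7). Since $\Lambda$ is constant on this circle, $\lambda$ has winding number one there, and a zero exists. This proves (i).

If $\Gamma_p>0$, put $P=p$ and $\Gamma=\Gamma_p$. If $\Gamma_p=0$, put $P=p+1$ and use (3.9) to choose $\Gamma>0$ such that $\operatorname{Im}\Lambda\le\Gamma r^{2P-2}$ for $|\sigma|\le2|\kappa|r^2/\nu$. In both cases, let
$$
r_*=\left(|b|\mu^2/\Gamma\right)^{1/(2P-1)}.
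$$

Suppose $\Gamma_p>0$. Every zero satisfies $r|\Lambda|\le\mu^2(|b|+C(\eta+|\sigma|))$, so (3.8) gives $r\le Cr_*$. If $r\ge r_*/2$, then $|\Lambda|\le Cr^2$, and (3.7) gives $\sigma=O(r^2)$. A second application of (3.8) yields $r\le(1+o(1))r_*$. This is the upper bound in (ii).

We turn to the lower bounds. If $\operatorname{Re}\kappa=0$, then $\Gamma_2=|\kappa|>0$. This forces $p=2$, since for $p\ge3$ the function $W_2$ has only odd orders and does not radiate. In this case (i) gives the lower bound.

Otherwise, fix $0<t<1$. By Lemma 3.1, we can choose $k\in\mathcal K$ with
$$
\nu\sigma=-(\operatorname{Re}\kappa)\,t^2r_*^2\,(1+o(1)).
$$
By (3.7) and continuity, $\operatorname{Re}\Lambda(k,r_0)=0$ for some $r_0=(t+o(1))r_*$. On the circle $|\zeta|=r_0$,
$$
|\zeta\Lambda|=r_0\operatorname{Im}\Lambda\le\left(t^{2P-1}+o(1)\right)|b|\mu^2 .
$$
The term $b\mu^2$ dominates, and $\lambda$ has winding number zero. On the circle $|\zeta|=Tr_*$, we have $|\zeta\Lambda|\ge|\kappa|T(T^2-2)r_*^3$, while $\mu^2\le Cr_*^3$. For large fixed $T$, the winding number there is one. Hence $\lambda$ has a zero with $r_0<r<Tr_*$. Since $|B|=Ar/\mu$ and $t<1$ is arbitrary, (ii) and (iii) follow. ∎

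Under (A2), a model with $N<2p$ has $\operatorname{Im}\Lambda\equiv0$ by (3.13). For $p\ge3$, the four-wave model therefore omits the radiation that determines $B_{\max}$.

## 4. Iterative method

In this section, we prove Lemma 3.1 and Proposition 3.2. The difficulty for $N=\infty$ is that the map in (3.2) loses derivatives. We keep the quasilinear term in the linear problem of each iteration and control it with a multiplier. A norm without a subscript is an $L^2$ norm.

*Proof of Lemma 3.1.* For finite $N$, the lemma follows from (A1) and continuity. Let $N=\infty$ and $n\neq2$. Both $Q_n$ and $Q_n^H$ become coercive on $H^1$, uniformly in $n$, after adding $Cn^2(v,\varphi)$. If the inverse of either form has norm at most $Y\ge1$ on $L^2$, it follows that its norm from $(H^1)'$ to $H^1$ is at most $Cn^3Y$.

We have $|\alpha_m^{(n)}(k)-\alpha_m^{(n)}(k_0)|\le Cn|\sigma|^{1/2}$. Thus the forms $Q_n$ at $k$ and $k_0$ differ by at most $Cn^2|\sigma|^{1/2}$ on $H^1$. By (A3b) and a Neumann series,
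$$
\|R_n(k)\|_{L^2\to H^1}\le Cn^{\tau_0+3}\qquad\text{for }|\sigma|\le t,\quad n\le n_t:=c't^{-1/(2\tau_0+10)} .
$$

For larger $n$, consider the eigenvalues of $Q_n^H$ relative to $L^2(\Omega)$. By the min-max principle, each decreases with $k$ at a rate of at least $c'n^2$. Comparison with the Neumann Laplacian shows that at most $Cn^2$ of them can be below $1$ for $k$ near $k_0$. Hence, for $0<\varepsilon\le1$, the values of $k$ with an eigenvalue in $(-\varepsilon,\varepsilon)$ form a set of measure at most $C\varepsilon$.

Outside this set, let $v$ be an outgoing solution of $\mathcal L_nv=g$. By (2.3), the functional $(Q_n-Q_n^H)(v,\cdot)$ has norm at most $C(n\|g\|\|v\|)^{1/2}$. Therefore
$$
\|v\|_{H^1}\le Cn^3\varepsilon^{-1}\left(\|g\|+(n\|g\|\|v\|)^{1/2}\right),\quad\text{and so}\quad \|v\|_{H^1}\le Cn^7\varepsilon^{-2}\|g\|. \tag{4.1}
$$
Take $\varepsilon=n^{-(4\tau_0+21)}$ and an integer $\tau\ge8\tau_0+49$. Let $\mathcal K$ be the set of $k$ near $k_0$ for which the asserted bound holds, with a large fixed $C$. The excluded part of $[k_0-t,k_0+t]$ has measure at most $C\sum_{n>n_t}n^{-(4\tau_0+21)}\le Ct^2$. ∎

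In the next two lemmas, $N=\infty$ and $k\in\mathcal K$.

**Lemma 4.1.** *There are smooth real functions $h_1(x),h_2(x)$ and a real constant $h_3$, independent of $n$ and $k$, such that for $g$ supported in $K$ and $v=R_ng$,*
$$
\|\nabla v\|_{L^2(K)}^2+n^2\|v\|^2_{L^2(K)}\le\operatorname{Re}\left(g,\ h_1v_x+h_2v+ih_3nv\right)+Cn^{-2}\|g\|^2. \tag{4.2}
$$

*Proof.* Let $n\ge3$. Choose a smooth nondecreasing $\tilde h(x)$ that vanishes for $x\le x_0$, is positive for $x>x_0$, and equals one for $x\ge x_3$. Put $h=\tilde h^{3\tau+6}$ and
$$
\Phi(x)=\int_{-L/2}^{L/2}\Big[h\left(|v_x|^2-|v_y|^2+n^2k^2\epsilon|v|^2\right)+h'\operatorname{Re}(v_x\bar v)-\tfrac12h''|v|^2\Big]dy .
$$
The function $v$ is locally in $H^2$. Integrating $\Phi'$ from $x_0$ to $D$ and using the equation, we obtain
$$
\int_\Omega\Big[2h'|v_x|^2+\left(n^2k^2h\,\partial_x\epsilon-\tfrac12h'''\right)|v|^2\Big]=\Phi(D)-\operatorname{Re}(g,2hv_x+h'v).
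$$
Only the open orders contribute to $\Phi(D)$. By (2.3), for a constant $C_1$,
$$
\Phi(D)=2L\sum_{\text{open }m}(\alpha_m^{(n)})^2|v_m^+|^2\le C_1nJ_n(v)=\operatorname{Re}(g,iC_1nv).
$$
The function $h'''$ is supported in $[x_0,x_3]$. For every $\varepsilon>0$,
$$
|h'''|\le C\tilde h^{3\tau+3}\le\varepsilon n^2h+C_\varepsilon n^{-2\tau-2}.
$$
The first term is absorbed by $n^2k^2h\,\partial_x\epsilon$, using (A3a). The second contributes at most $Cn^{-2}\|g\|^2$, by Lemma 3.1. Hence
$$
c'n^2\int_{x_0<x<x_3}h|v|^2\le\operatorname{Re}(g,-2hv_x-h'v+iC_1nv)+Cn^{-2}\|g\|^2 .
$$

Now take $0\le\chi\in C_c^\infty(x_0,x_3)$ with $\chi=1$ on $[x_1,x_2]$. Testing the equation with $\chi v$ gives
$$
\int_\Omega\chi|\nabla v|^2=\int_\Omega\left(n^2k^2\epsilon\chi+\tfrac12\chi''\right)|v|^2-\operatorname{Re}(g,v).
$$
Since $h$ has a positive lower bound on the support of $\chi$, the last two formulas imply (4.2). For $n=1,2$, it suffices to enlarge $C$, because $R_n:L^2\to H^1$ is bounded. ∎

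We now consider the linear equation
$$
v=U_{\rm lin}+\mathcal R\left[\partial(a\,\partial v)+f\right]. \tag{4.3}
$$
Here $a$ and $f$ are real, vanish outside $K$, and have the same form of harmonic expansion as $U$. The coefficient $a$ is zero at $x=x_1,x_2$.

**Lemma 4.2.** *Let $\rho=\|a\|_X$ be sufficiently small.*

*(a) If $v$ solves (4.3), $\|v\|_s<\infty$ and $0\le j\le s-3$, then $\|v\|_j\le C(\eta+\|\partial^jf\|)$. The same holds with $\partial^2(av)$ in place of $\partial(a\,\partial v)$.*

*(b) For $f=0$, equation (4.3) has a solution with $\|v\|_X\le C\eta$.*

*Proof.* Put $g=\partial(a\,\partial v)+f$, $\tilde v=\partial^jv$ and $M=h_1\partial_x+h_2-h_3\partial$. Let $\langle\cdot,\cdot\rangle$ denote integration over $K$ and averaging in $\theta$. We multiply (4.2) by $n^{2j}$ and sum. The term $U_{\rm lin}$ affects only $n=1,2$, where it adds at most $C\eta^2$. Thus
$$
\|v\|_j^2\le\tfrac12\langle\partial^jg,M\tilde v\rangle+C\|\partial^j(a\,\partial v)\|^2+C\|\partial^jf\|^2+C\eta^2 . \tag{4.4}
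$$
The only part of $\partial^jg$ with $j+2$ derivatives on $v$ lies in $\partial(a\,\partial\tilde v)$. Integration by parts in $\theta$ and $x$ removes this loss:
$$
\langle\partial(a\,\partial\tilde v),M\tilde v\rangle=\left\langle\tfrac12\partial_x(h_1a)-h_2a-\tfrac12h_3\,\partial a,\ (\partial\tilde v)^2\right\rangle\le C\rho\|v\|_j^2 .
$$
We also have $\|M\tilde v\|\le C\|v\|_j$. All remaining terms containing $a$ involve products $\partial^la\,\partial^iv$ with $l+i\le j+2$ and $l,i\le j+1$.

For (a), these products have $L^2$ norm at most $C\rho\|v\|_j$. Indeed, if $i=j+1$, then $l\le1$ and $\partial^la\in L^\infty$. If $i\le j$, we use $\partial^iv\in L^2_\theta L^4(K)$ and $\partial^la\in L^\infty_\theta L^4(K)$. The latter holds for all $l\le s-1$, so it also covers the extra source $\partial(v\,\partial a)$ in $\partial^2(av)$. Absorbing the terms containing $\rho$ in (4.4) proves (a).

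For (b), first restrict $\mathcal R$ to finitely many harmonics. This restriction commutes with $M$, so (4.4) holds with the same constants, and we may take $j=s$. The products are now bounded by $C\rho\|v\|_X$. If $i=s+1$ or $l=s+1$, the other factor is in $L^\infty$. Otherwise, both indices are at most $s$, one is at most $s-1$, and the $L^4$ bounds apply. Hence
$$
\|v\|_s^2\le C\rho\|v\|_X^2+C\eta^2 .
$$
Lemma 3.1 and interior $W^{2,4}$ regularity give $\|R_ng_n\|_{W^{1,\infty}(K)}\le Cn^{\tau+2}\|g_n\|_{L^4}$. Since $H^1(K)\subset L^8(K)$ and $s\ge\tau+6$,
$$
|v|_*\le C\eta+C\sum_nn^{\tau+3}\|g_n\|_{L^4}\le C\eta+C\rho\|v\|_s .
$$
Together, these estimates give $\|v\|_X\le C\eta$, uniformly in the truncation.

The truncated equation is a compact, real-linear perturbation of the identity, so the estimate also implies its solvability. As the truncation is removed, a subsequence converges harmonic by harmonic, weakly in $H^1(K)$ and strongly in $L^4(K)$. The bound on $\|v\|_s$ controls the tails of the convolutions. The limit therefore solves (4.3), and it retains the bound by lower semicontinuity. ∎

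*Proof of Proposition 3.2.* Let $N=\infty$. Given $V$ with $\|V\|_X\le\rho_0$, define the next iterate $U$ by (4.3), with $a=2k^2FV$ and $f=0$. For small $\rho_0$, Lemma 4.2 shows that $U$ exists, is unique, and satisfies $\|U\|_X\le C\eta$. For small $\rho_1$, the iteration therefore preserves the ball $\|V\|_X\le\rho_0$.

The difference $U-U'$ of two iterates satisfies (4.3) with zero linear part and
$$
f=2k^2\partial\left(F(V-V')\,\partial U'\right).
$$
The bounds on $\partial U'$ in $L^\infty$ and on $\partial^2U'$ in $L_\theta^\infty L^4$ give $\|f\|\le C\eta\|V-V'\|_0$. By Lemma 4.2(a), the iteration is a contraction for $\|\cdot\|_0$. The ball is complete in this metric, by lower semicontinuity of $\|\cdot\|_X$. Since $\partial^2(U^2)=2\partial(U\partial U)$, the fixed points are exactly the solutions of (3.2) in the ball.

The difference of solutions for two values of $\zeta$ satisfies the second form of the equation in Lemma 4.2(a), with $a=k^2F(U+U')$. This gives the Lipschitz estimate. Finally,
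$$
U^o=2\operatorname{Re}(\mu u_{10}e^{-i\theta})+\mathcal R\,\partial^2(2k^2FU^eU^o),
$$
$$
U^e-U^0=\mathcal R\,\partial^2\left[k^2F(U^e+U^0)(U^e-U^0)+k^2F(U^o)^2\right].
$$
Lemma 4.2(a), with $j=s-3$ for the first equation and $j=0$ for the second, proves (3.4).

For finite $N$, the bilinear map $(U,V)\mapsto\mathcal R\,\partial^2(FUV)$ is bounded on $H^1(\Omega)^N$. The contraction principle applies directly to (3.2), and the same equations for the differences give the stated estimates. ∎

## 5. Structures with larger exponents

We first show that the assumptions for the untruncated equation can be met for every $p$.

**Theorem 5.1.** *For each $p\ge2$, there is a structure with $\epsilon=\epsilon(x)$ and $F=f(x)\cos Gy$ that satisfies (A1)–(A3) with $N=\infty$, and has $b\,\kappa\,\Gamma_p\ne0$. For this fixed structure, the exact equation (2.1) has*
$$
B_{\max}\sim c_p\,A\,(A\gamma_1)^{-\frac{2p-3}{2p-1}}\qquad\text{as }A\gamma_1\to0,\quad\text{with }c_p>0 .
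$$

*Proof.* **The slab.** Fix $k_*$, $\epsilon_0$ and $q$ with $p-1<q/(k_*\sqrt{\epsilon_0})<p$. Let $\epsilon_e>0$ be a smooth, nondecreasing, nonconstant function on $[0,\infty)$ that equals $\epsilon_0$ for large arguments. Put $V=q^2-k_*^2\epsilon_e>0$ and
$$
M_j=\min_{\psi(0)=1}\int_0^\infty\left(|\psi'(t)|^2+V(t/j)|\psi(t)|^2\right)dt .
$$
The decaying solution of $v''=j^2Vv$ satisfies $v'(0)=-jM_jv(0)$. Since $V$ is nonincreasing and nonconstant, and the minimizers are positive,
$$
0<M_1<M_2\le M_j\le\sqrt{V(0)}\qquad(j\ge2).
$$
With $d=\pi/(4M_1)$, define
$$
\epsilon(x)=\frac{q^2+M_1^2}{k_*^2}\ \text{ for }|x|<d,\qquad \epsilon(x)=\epsilon_e(|x|-d)\ \text{ for }|x|>d .
$$
Choose $x_0,\dots,x_3>d$ in a closed interval where $\epsilon'>0$, and let $f\in C_c^\infty(x_1,x_2)$ be real. Then (A3a) holds.

We take $G$ in a small compact neighborhood of $q$ and put $\beta_*=q-G$. Then $|\beta_*|<k_*\sqrt{\epsilon_0}$, the inequalities in (A2) hold, and the order $m=1$ is open for $n=2p$.

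**Nonresonance.** At $k_0$, the operator $-\mathcal L_n$ splits into the operators
$$
H_n(\xi)=-\frac{d^2}{dx^2}+\xi^2-n^2k_0^2\epsilon(x),\qquad \xi=\frac{nq}2+\left(m-\frac n2\right)G,
$$
with outgoing conditions at $x=\pm D$.

First let $n=2j$ and $m=j$, so that $\xi=jq$. In $|x|<d$, the solutions are $\cos(jM_1x)$ and $\sin(jM_1x)$. For these two functions, the matching quantity $j^{-1}v'(d)+M_jv(d)$ equals
$$
M_j\cos\frac{j\pi}4-M_1\sin\frac{j\pi}4\qquad\text{and}\qquad M_j\sin\frac{j\pi}4+M_1\cos\frac{j\pi}4 .
$$
For $j=1$, only the first vanishes. This gives the mode $u_*=\phi(x)e^{iqy}$, with $\phi>0$ and order $m=1$. For $j\ge2$, both have modulus at least $\min\{M_1,(M_2-M_1)/\sqrt2\}$. The problems in $|x|>d$ are coercive, and the resulting Robin problem in $|x|<d$ is solved by variation of constants. Hence $\|H_{2j}(jq)^{-1}\|$ is polynomially bounded in $j$.

For all other pairs $(n,m)$, we have $|d\xi/dG|\ge1/2$. The operator is coercive for $|\xi|\ge Cn$, so only $O(n)$ values of $m$ matter. We repeat the proof of (4.1) in one dimension, with $\xi^2$ as the parameter. At most $Cn$ eigenvalues of the Hermitian part can be below $1$, and each increases with $\xi^2$ at a rate of at least one. Thus $\|H_n(\xi)^{-1}\|\le Cn^7\varepsilon^{-2}$ outside a set of $\xi$ of measure $Cn\varepsilon^{1/2}$.

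With $\varepsilon=n^{-8}$, the values of $G$ excluded by the $n$-th harmonic have measure $O(n^{-2})$. By the Borel–Cantelli lemma, almost every $G$ is excluded for only finitely many $n$. For each fixed $n$, noninvertibility or a Rayleigh anomaly occurs at only finitely many $\xi$, and hence at countably many $G$. Therefore (A1) and (A3b) hold for almost every $G$. We fix such a value.

**The constants.** Writing $u_{10}=\varphi_0(x)e^{i\beta y}$, we find
$$
b=\frac{k_*^2L}2\int f\varphi_0^2\phi\,dx,\qquad \kappa=2k_*^4L\sum_\pm\int f\phi^2\,H_4(2q\pm G)^{-1}(f\phi^2)\,dx .
$$
By (3.5), $W_j$ contains only the orders $1,3,\dots,2j-1$. Its components $\phi_j$ of order $1$ therefore satisfy
$$
\phi_1=\phi,\qquad \phi_j=\frac{j^2k_*^2}2H_{2j}(j\beta_*+G)^{-1}\Big(f\sum_{l=1}^{j-1}\phi_l\phi_{j-l}\Big).
$$
The outgoing coefficient $\phi_p(D)$ is a nonzero multiple of
$$
S=\int\varphi f\sum_{l=1}^{p-1}\phi_l\phi_{p-l}\,dx,
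$$
where $\varphi$ is a nontrivial solution of the homogeneous equation, outgoing at $-\infty$. It carries a nonzero flux, so it has no zeros. If $S\ne0$, then $\Gamma_p>0$.

Each of $b$, $\kappa$ and $S$ is a homogeneous polynomial in $f$. It suffices to show that none vanishes identically, since their product is then nonzero for some real $f$, which can be normalized. We may test these polynomials on complex $f$.

The claim for $b$ follows because $\varphi_0$ cannot vanish on an interval. The claim for $S$ is immediate if $p=2$. For the remaining cases, let $H$ be any of the finitely many invertible operators above and let $h\in C_c^\infty(x_1,x_2)$. Substitution in the equation gives an expansion to all orders,
$$
H^{-1}(he^{iTx})\sim T^{-2}\left(h+T^{-1}h^{(1)}+T^{-2}h^{(2)}+\cdots\right)e^{iTx},\qquad |T|\to\infty, \tag{5.1}
$$
with smooth coefficients $h^{(i)}$ supported in the support of $h$.

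Take a nonzero $\chi\in C_c^\infty(x_1,x_2)$ with $\chi\ge0$. For $f=\chi\cos Tx$, (5.1) gives
$$
T^2\kappa\to2k_*^4L\int\chi^2\phi^4\,dx>0 .
$$
For $p\ge3$, take $f=\chi\,(e^{iTx}+e^{-i(p-2)Tx})$. A product of between $1$ and $p-2$ of these exponentials always has a nonzero frequency. Hence (5.1) applies at each of the $p-2$ inversions in every term of $S$, and each inversion supplies a positive factor of order $T^{-2}$.

A product of $p-1$ exponentials has zero frequency exactly when the second one occurs once. The other products give oscillatory integrals of smaller order. Consequently,
$$
T^{2(p-2)}S\to c'\int\varphi\,\phi^p\chi^{p-1}dx,\qquad c'>0 .
$$
This is nonzero when the support of $\chi$ is short. Theorem 3.3(ii) completes the proof. ∎

The exponent $1/3$ can also be exceeded for BICs that do not come from zone folding, if the distribution of the nonlinear material is at our disposal.

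**Theorem 5.2.** *Let $4\le N<\infty$, and let any linear structure satisfy (A1) with $p=2$. There is a real, bounded, $L$-periodic $F$, compactly supported in $x$, for which the $N$-wave model has $B_{\max}\ge c'A(A\gamma_1)^{-3/5}$.*

*Proof.* We may enlarge $D$ to contain the support of $F$. By reciprocity, the open orders of $W_2$ have coefficients $\int Fu_*^2v_l$, where the finitely many $v_l$ are bounded solutions of linear diffraction problems. Let $\mathcal F$ be the real vector space of admissible $F$ for which these integrals vanish. On $\mathcal F$, we have $\Gamma_2=0$.

Suppose $b$ vanishes on $\mathcal F$. Then $u_{10}^2\bar u_*$ is a linear combination of the functions $u_*^2v_l$ and their conjugates, so $|u_{10}|^2|u_*|\le C|u_*|^2$. In the left homogeneous medium, $u_*$ is analytic, and it is not identically zero by unique continuation. Thus $|u_{10}|^2\le C|u_*|\to0$ as $x\to-\infty$. This is impossible, because $u_{10}$ contains the incident wave.

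Next, $\operatorname{Re}\kappa=\frac12Q_4^H(W_2,W_2)$. This is positive if $W_2\ne0$ is orthogonal to the finitely many eigenfunctions of $Q_4^H$ with nonpositive eigenvalues. These are finitely many further linear conditions on $F$. They can be met by a nonzero $F\in\mathcal F$ supported in a fixed open set where $u_*\ne0$.

Thus neither polynomial $b$ nor $\kappa$ vanishes identically on $\mathcal F$. Choose $F\in\mathcal F$ with $b\kappa\ne0$, normalize it, and apply Theorem 3.3(iii). ∎

## 6. Conclusion

We have reduced the excitation of a BIC by second harmonic generation to a scalar equation with controlled remainders. At exactly half the BIC frequency, it proves the formula of Yuan and Lu [23]. With a small detuning, the largest amplitude is determined by the first harmonic through which the BIC radiates. Periodic poling can postpone this radiation to any prescribed order, and exact solutions of the lossless wave equation then have enhancement exponents arbitrarily close to $1$.

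The results concern steady states. We have not studied their stability or how they are reached from an initial condition. For the array of circular cylinders in [23], our theory applies to the truncated models, but not to the untruncated equation, since (A3a) fails. The slabs of Theorem 5.1 need a dielectric contrast that grows with $p$, and the estimates are not uniform in $p$. As in [23], absorption, material dispersion and third order nonlinearities are absent from the model.
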